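\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\uR}{\underline{\mathbb{R}}}
\newcommand{\oS}{\overline{S}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mol}{\overline{m}}
\newcommand{\mul}{\underline{m}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Intertwining and minimax theorems for different kernels]
{Intertwining and Fenton type minimax theorems for sums of translates
with different kernels}
\author{Claude}
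\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_0(\xx),\dots,m_n(\xx)$ be the suprema of the sum of translates function
$F(\xx,t)=J(t)+\sum_{j=1}^nK_j(t-x_j)$ on the intervals into which the nodes
$x_1\le\dots\le x_n$ divide $[0,1]$. Farkas, Nagy and R\'ev\'esz proved that if
the $K_j$ are positive multiples of one concave, monotone kernel, then for every
field $J$ we have $\inf_\xx\max_jm_j(\xx)=\sup_\xx\min_jm_j(\xx)$, and no finite
vector of interval maxima strictly majorizes another. We determine all systems of
continuous kernels, concave or not, for which this theorem holds. The criterion
is monotonicity together with one inequality for pairs of kernels. We also
determine all systems for which, whatever the field, the maxima of two different
regular node systems intertwine. In particular we prove the nonsingular
intertwining conjecture, so far known for $n\le3$, for every $n$ and without
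semicontinuity of $J$. Finally, we show that $\xx\mapsto(m_j-m_{j-1})_{j=1}^n$ is
injective for arbitrary concave, strictly monotone kernels.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Sums of translates generalize the logarithm of the modulus of a weighted
polynomial with real zeros. Fenton \cite{Fenton} proved a minimax theorem for
them, and Farkas, Nagy and R\'ev\'esz developed it into a theory covering the
weighted Chebyshev and Bojanov problems \cite{TLMS,Homeo,Minimax,FNR,Ural}.
There are counterparts on the torus \cite{TLMS,NR} and on the real axis
\cite{Nik}. This paper answers three questions from \cite[Section 7]{FNR}: for
which kernels the minimax theorem is true, whether interval maxima intertwine for
nonsingular kernels, and whether their differences determine the nodes. We first
describe the setting, which is that of \cite{FNR} without the concavity
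assumption.

Put $\uR:=\RR\cup\{-\infty\}$. A \emph{kernel} is a function $K:[-1,1]\to\uR$
that is continuous in the extended sense and finite on $(-1,0)\cup(0,1)$. It is
\emph{singular} if $K(0)=-\infty$. It is \emph{monotone} if it is non-increasing
on $[-1,0]$ and non-decreasing on $[0,1]$, and \emph{concave} if it is concave on
each of $(-1,0)$ and $(0,1)$. \emph{Strictly monotone} and \emph{strictly
concave} kernels are defined accordingly. The ``kernel functions'' of \cite{FNR}
are our concave kernels. A monotone kernel is finite except possibly at $0$.

Fix $n\in\NN$. An \emph{$n$-field}, or simply a \emph{field}, is a function
$J:[0,1]\to\uR$ that is bounded above and finite at more than $n$ points, where
$0$ and $1$ each count as half a point. \emph{Node systems} are the elements of
\[
\oS:=\{\xx\in\RR^n:0\le x_1\le\dots\le x_n\le1\}.
\]
We write $S$ for the interior of $\oS$ and put $x_0:=0$, $x_{n+1}:=1$. Given
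kernels $K_1,\dots,K_n$ and a field $J$, let
\[
f(\xx,t):=\sum_{j=1}^nK_j(t-x_j),\qquad F(\xx,t):=J(t)+f(\xx,t)
\qquad(\xx\in\oS,\ t\in[0,1]),
\]
and, with $j$ running through $0,1,\dots,n$,
\begin{align*}
I_j(\xx)&:=[x_j,x_{j+1}],& m_j(\xx)&:=\sup_{t\in I_j(\xx)}F(\xx,t),\\
\mol(\xx)&:=\max_jm_j(\xx),& \mul(\xx)&:=\min_jm_j(\xx),\\
M(\oS)&:=\inf_{\xx\in\oS}\mol(\xx),& m(\oS)&:=\sup_{\xx\in\oS}\mul(\xx).
\end{align*}
In the above weighted count $f(\xx,\cdot)$ equals $-\infty$ at no more than $n$
points, so $\mol(\xx)$ is always finite. A node system $\ee$ is an
\emph{equioscillation point} if $m_0(\ee)=\dots=m_n(\ee)$. The \emph{regularity
set} is $Y:=\{\xx\in\oS:\mul(\xx)>-\infty\}$. We say that \emph{strict
majorization occurs} if there are $\xx,\yy\in Y$ with $m_j(\xx)>m_j(\yy)$ for all
$j$. We say that \emph{intertwining holds} if for any two different
$\xx,\yy\in Y$ there are $i,j$ with $m_i(\xx)>m_i(\yy)$ and $m_j(\xx)<m_j(\yy)$.

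Our point of departure is the main result of \cite{FNR}, Theorem 1.3 there.

\begin{thm}[Farkas, Nagy, R\'ev\'esz]\label{thm:FNR}
Let $K_j=\nu_jK$ with $\nu_1,\dots,\nu_n>0$ and a concave, monotone kernel $K$,
and let $J$ be any field. Then strict majorization does not occur,
$M(\oS)=m(\oS)$, and $\mol$ attains its infimum. It does so at every
equioscillation point, and such a point exists if $J$ is upper semicontinuous or
$K$ is singular.
\end{thm}

This theorem says nothing about uniqueness, which would follow from intertwining.
For multiples of a strictly concave, monotone kernel $K$, intertwining is known
when $K$ is singular (\cite[Theorem 4.1]{Minimax}, with \cite[Lemma 6.2]{FNR} for
general fields), and when $n\le3$ and $J$ is upper semicontinuous
\cite[Theorem 1.2]{Ural}. The \emph{nonsingular intertwining conjecture}
\cite[Conjecture 2.4]{Ural} asserts that the latter result is true for all $n$.
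The same paper asks whether semicontinuity can be dropped. Kernels that are not
multiples of each other appear in the homeomorphism theorem of \cite{Homeo}, and
in the minimax results of \cite{TLMS}, which concern the torus and a concave
field. Whether Theorem~\ref{thm:FNR} extends to such kernels is the last problem
of \cite{FNR}.

To state the answer, let the kernels be monotone, and for a non-degenerate
interval $A=[a,b]\subseteq[0,1]$ and $t\in[0,1]\setminus(a,b)$ put
\[
\Delta_i(A,t):=|K_i(t-a)-K_i(t-b)|\in[0,\infty].
\]
This is the effect at $t$ of moving the $i$th node across $A$. We call the
ordered system $K_1,\dots,K_n$ \emph{compatible} if all its members are monotone
and
\begin{equation}\label{C}\tag{C}
\Delta_i(A,t)\,\Delta_k(B,s)\ \ge\ \Delta_i(A,s)\,\Delta_k(B,t)
\end{equation}
whenever $i<k$, $A=[a,b]$, $B=[c,d]$, $0\le t\le a<b\le c<d\le s\le1$, and the
four factors are finite. We call it \emph{strictly compatible} if in addition the
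kernels are strictly monotone and \eqref{C} is strict, with one exception:
equality is permitted if $(t,s)=(0,1)$ and some $K_l$ with $l<i$ or $l>k$ is
singular. The exception is there to make Theorem~\ref{thm:strict} an equivalence,
and our applications do not use it.

For concave kernels, \eqref{C} reduces to a simple inequality between derivatives
(Proposition~\ref{prop:concave}). In particular, positive multiples of a concave,
monotone kernel are compatible, so our first main result contains
Theorem~\ref{thm:FNR}.

\begin{thm}\label{thm:main}
For arbitrary kernels $K_1,\dots,K_n$ the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item The system is compatible.
\item For all $\xx,\yy\in\oS$ there is $j\in\{0,\dots,n\}$ such that
$I_j(\xx)\subseteq I_j(\yy)$ and $f(\xx,t)\le f(\yy,t)$ for every
$t\in I_j(\xx)$.
\item There is no field for which strict majorization occurs.
\end{enumerate}
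If they hold, then for every field $M(\oS)=m(\oS)$ and $\mol$ attains its
infimum. It does so at every equioscillation point, and such a point exists if
$J$ is upper semicontinuous or all kernels are singular.

Conversely, suppose that $K_i(0)<K_i(u)$ for all $i$ and $0<|u|<1$, as is the
case for singular and for strictly monotone kernels. If $M(\oS)=m(\oS)$ for every
field, then the system is compatible.
\end{thm}

\begin{thm}\label{thm:strict}
For arbitrary kernels $K_1,\dots,K_n$, intertwining holds for every field if and
only if the system is strictly compatible. In this case, for every field there is
$\ww\in\oS$ such that $\mol(\ww)=M(\oS)$ and
\begin{equation}\label{eq:sandwich}
\mul(\xx)<m(\oS)=M(\oS)<\mol(\xx)\qquad\text{for all }\xx\in\oS\setminus\{\ww\}.
\end{equation}
Thus $\ww$ is the only minimax point, and no other node system is a maximin point
or an equioscillation point.
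\end{thm}

As a special case we obtain the conjecture, for arbitrary fields.

\begin{cor}\label{cor:conj}
Let $n\in\NN$, let $K_j=\nu_jK$ with $\nu_1,\dots,\nu_n>0$ and a strictly
concave, monotone kernel $K$, singular or not, and let $J$ be any field. Then
intertwining holds and the minimax point is unique. If $J$ is upper
semicontinuous or $K$ is singular, then this point is also the unique maximin
point and the unique equioscillation point.
\end{cor}

The proofs use none of the earlier minimax or homeomorphism theorems. After two
lemmas in Section~\ref{sec:lemmas}, we proceed as follows.
\begin{enumerate}[1.]
\item We prove $M(\oS)\le m(\oS)$ and the existence of equioscillation points,
for all kernels (Section~\ref{sec:equi}).
\item We compare two node systems pointwise, which gives the sufficiency parts of
both theorems (Section~\ref{sec:comp}).
\item We construct fields that show necessity (Section~\ref{sec:nec}).
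\item We specialize to concave kernels and deduce Corollary~\ref{cor:conj}
(Section~\ref{sec:concave}).
\end{enumerate}
Section~\ref{sec:diff} treats the difference function, for which compatibility is
not needed.

\section{Technical lemmas}\label{sec:lemmas}

The first lemma reduces the comparison of two node systems to the case of two
moving nodes. In its application $P$ and $Q$ will index the nodes that move to
the left and to the right. The elimination step is the one from the usual proof
of Carath\'eodory's theorem for cones.

\begin{lem}[Reduction lemma]\label{lem:matrix}
Let $P,Q\subseteq\{1,\dots,n\}$ be disjoint, $N:=P\cup Q$,
$T\subseteq\{0,\dots,n\}$, and let $v_{ij}\in\RR$ for $i\in N$, $j\in T$. Assume
the following.
\begin{enumerate}[{\rm(i)}]
\item If $p\in P\cup\{0\}$, $q\in Q\cup\{n+1\}$ and $p<q$, then
$T\cap[p,q)\ne\emptyset$.
\item We have $v_{ij}\ge0$ if $i\in P$, $i\le j$, and also if $i\in Q$, $i>j$. In
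the other two cases $v_{ij}\le0$.
\item If $i\in Q$, $k\in P$, $j,l\in T$ and $j<i<k\le l$, then
$|v_{ij}|\,|v_{kl}|\ge|v_{il}|\,|v_{kj}|$.
\end{enumerate}
Then $\sum_{i\in N}v_{ij}\ge0$ for some $j\in T$.
\end{lem}

\begin{proof}
The hypotheses survive if we delete an index from $N$, or multiply one of the
vectors $v_i:=(v_{ij})_{j\in T}$ by a positive number. Take a counterexample for
which $\#N+\#T$ is minimal. By (i), $T\neq\emptyset$.

Suppose $\#N>\#T$. Then there is a linear relation $\sum_ic_iv_i=0$, which we can
normalize so that $\max_ic_i=1$. The vectors $(1-c_i)v_i$ have the same sum as
the $v_i$. Deleting the indices with $c_i=1$ therefore gives a smaller
counterexample. Hence $\#N\le\#T$.

By minimality, no element can be removed from $T$ without violating (i). So each
element of $T$ is the only element of $T$ in some interval $[p,q)$ as in (i). Let
$j<l$ be consecutive elements of $T$. The right endpoint of such an interval for
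$j$ is some $i\in Q$ with $j<i\le l$. The left endpoint of such an interval for
$l$ is some $k\in P$ with $j<k\le l$. If $k<i$, then (i) would give an element of
$T$ in $[k,i)\subseteq(j,l)$. Consequently
\begin{equation}\label{eq:between}
j<i<k\le l,\qquad i\in Q,\quad k\in P.
\end{equation}
It follows that $2(\#T-1)\le\#N\le\#T$, so $\#T\le2$.

If $T=\{j\}$, then (i), applied to the pairs $(p,n+1)$ and $(0,q)$, shows that
$p\le j$ for all $p\in P$ and $q>j$ for all $q\in Q$. By (ii) all $v_{ij}$ are
non-negative, a contradiction.

If $T=\{j,l\}$, then $N=\{i,k\}$ with $i,k$ as in \eqref{eq:between}. By (ii),
the negativity of the two sums means $|v_{ij}|<|v_{kj}|$ and $|v_{kl}|<|v_{il}|$.
The product of these inequalities contradicts (iii).
\end{proof}

For $i<k$ and $A=[a,b]$, $B=[c,d]$ with $0<a<b<c<d<1$, put
\[
V_{A,B}(u):=K_i(u-b)-K_i(u-a)+K_k(u-c)-K_k(u-d).
\]
This is the change of $f$ when the $i$th node moves from $a$ to $b$ and the $k$th
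node from $d$ to $c$. For monotone kernels $V_{A,B}\le0$ on $(b,c)$, and
\begin{equation}\label{eq:V}
\begin{aligned}
V_{A,B}(t)&=\Delta_i(A,t)-\Delta_k(B,t)&&(t<a),\\
V_{A,B}(s)&=\Delta_k(B,s)-\Delta_i(A,s)&&(s>d).
\end{aligned}
\end{equation}
The next lemma shows that \eqref{C} is what is needed for an analogue of the
interval perturbation lemma \cite[Lemma 2.4]{FNR}. Here and later we use that
$\Delta_i(A,t)$ is additive under subdivision of $A$.

\begin{lem}\label{lem:two}
A system of monotone kernels fails to be compatible if and only if there are
$i<k$ and $0<t<a<b<c<d<s<1$ with $V_{A,B}(t)<0$ and $V_{A,B}(s)<0$.
\end{lem}

\begin{proof}
By \eqref{eq:V}, the two inequalities say that $\Delta_i(A,t)<\Delta_k(B,t)$ and
$\Delta_k(B,s)<\Delta_i(A,s)$. Their product violates \eqref{C}.

Conversely, let \eqref{C} fail. By continuity it fails for some
$0<t<a<b<c<d<s<1$. With $\alpha_u:=\Delta_i(A,u)$ and $\beta_u:=\Delta_k(B,u)$ we
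then have $\alpha_t\beta_s<\alpha_s\beta_t$. Thus $\alpha_s,\beta_t>0$, and there
are $p,q\in\NN$ with
\[
\alpha_t/q<\beta_t/p,\qquad\beta_s/p<\alpha_s/q.
\]
Divide $A$ into $q$ intervals, each with $\Delta_i(\cdot,s)=\alpha_s/q$. One of
them, $A'$, satisfies $\Delta_i(A',t)\le\alpha_t/q$. Divide $B$ into $p$
intervals, each with $\Delta_k(\cdot,t)=\beta_t/p$. One of them, $B'$, satisfies
$\Delta_k(B',s)\le\beta_s/p$. By \eqref{eq:V}, $V_{A',B'}$ is negative at $t$ and
at $s$.
\end{proof}

\section{Existence of equioscillation points}\label{sec:equi}

In this section the kernels are arbitrary. As in \cite[Lemma 3.2]{FNR}, it is
convenient to exponentiate. The function $e^f$ is uniformly continuous on
$\oS\times[0,1]$ and $e^J$ is bounded, so
\begin{equation}\label{eq:unif}
\sup_{t\in[0,1]}\bigl|e^{F(\xx,t)}-e^{F(\yy,t)}\bigr|\to0
\qquad\text{as }\|\xx-\yy\|\to0.
\end{equation}
Hence $\mol$ is continuous, and $M(\oS)$ is finite and attained.

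We use the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} in the
following form. \emph{Let $C_0,\dots,C_n$ be closed subsets of an $n$-simplex
with barycentric coordinates $\lambda_0,\dots,\lambda_n$. If every point $\xx$ of
the simplex lies in some $C_j$ with $\lambda_j(\xx)>0$, then
$\bigcap_jC_j\ne\emptyset$.} Applying such covering lemmas to partitions of an
interval is familiar from fair division, see \cite{Strom}.

\begin{prop}\label{prop:equi}
Let $K_1,\dots,K_n$ be kernels and let $J$ be a field.
\begin{enumerate}[{\rm(a)}]
\item If $J$ is upper semicontinuous or all kernels are singular, then there is
an equioscillation point.
\item In any case $M(\oS)\le m(\oS)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We first check that $m_j$ is upper semicontinuous. Let $\xx^r\to\xx$ and
$t^r\in I_j(\xx^r)$, where $t^r\to t\in I_j(\xx)$. By compactness it suffices to
show that $\limsup_rF(\xx^r,t^r)\le m_j(\xx)$. If $J$ is upper semicontinuous,
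then so is $F$, and this is clear. Suppose that the kernels are singular. If
$t\in\{x_1,\dots,x_n\}$, then $F(\xx^r,t^r)\to-\infty$. Otherwise
$t^r\in I_j(\xx)$ for large $r$, and \eqref{eq:unif} gives the inequality.

The sets $C_j:=\{\xx\in\oS:m_j(\xx)\ge\mol(\xx)\}$ are therefore closed. The
lengths $\lambda_j(\xx):=x_{j+1}-x_j$ are barycentric coordinates on $\oS$. The
intervals $I_j(\xx)$ of positive length cover $[0,1]$, so one of them satisfies
$m_j(\xx)=\mol(\xx)$. Hence the $C_j$ have a common point, which is an
equioscillation point.

(b) Let $\ve>0$. The open sets $\{\xx:F(\xx,t)>M(\oS)-\ve\}$, $t\in[0,1]$, cover
$\oS$. So there is a finite set $E\subset[0,1]$ with
$\max_{t\in E}F(\xx,t)>M(\oS)-\ve$ for all $\xx\in\oS$. Let $J_E:=J$ on $E$ and
$J_E:=-\infty$ elsewhere. After adding finitely many points to $E$ we may assume
that $J_E$ is a field. It is upper semicontinuous, so by (a) it has an
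equioscillation point $\ee$. As $J\ge J_E$, for every $j$ we get
$m_j(\ee)\ge\max_{t\in E}F(\ee,t)>M(\oS)-\ve$.
\end{proof}

\section{Comparison of two node systems}\label{sec:comp}

\begin{prop}\label{prop:comp}
Let the system $K_1,\dots,K_n$ be compatible and let $\xx,\yy\in\oS$. Then there
are $j\in\{0,\dots,n\}$ and $\delta\ge0$ such that
\begin{equation}\label{eq:comp}
I_j(\xx)\subseteq I_j(\yy)\qquad\text{and}\qquad
f(\xx,t)+\delta\le f(\yy,t)\quad\text{for all }t\in I_j(\xx).
\end{equation}
If the system is strictly compatible and $\xx\ne\yy$, then $\delta$ can be taken
positive.
\end{prop}

\begin{proof}
We may assume $\xx\ne\yy$. If $x_l=0$ for some singular $K_l$, then
$I_0(\xx)=\{0\}$ and $f(\xx,0)=-\infty$, so \eqref{eq:comp} holds with $j=0$ and
any $\delta$. The case $x_l=1$ is symmetric. So we may also assume that
\begin{equation}\label{eq:ends}
0<x_l<1\qquad\text{whenever $K_l$ is singular.}
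\end{equation}
Put $P:=\{i:y_i<x_i\}$, $Q:=\{i:x_i<y_i\}$, $N:=P\cup Q$, $i_0:=\min N$ and
$k_0:=\max N$. For $i\in N$ let $A_i$ be the interval with endpoints $x_i,y_i$,
and let
\[
v_i(t):=K_i(t-y_i)-K_i(t-x_i).
\]
This is a continuous map from $[0,1]$ to $[-\infty,\infty]$, and it can equal
$-\infty$ only at $y_i$.

\medskip\noindent\emph{The candidates for $j$.}
Let $T$ consist of those $j\in P$ whose successor in $N$ belongs to $Q$ or does
not exist, together with $i_0-1$ in case $i_0\in Q$. We verify condition (i) of
Lemma~\ref{lem:matrix} for a pair $p<q$. If $P$ has elements below $q$, then the
largest of them lies in $T\cap[p,q)$. Otherwise $p=0$ and $i_0\in Q$, and then
$i_0-1\in T\cap[p,q)$.

Let $j\in T$. Then $j\notin Q$ and $j+1\notin P$, whence
$I_j(\xx)\subseteq I_j(\yy)$. Let $t\in I_j(\xx)$ and $i\in N$. If $i\le j$, then
$j\in P$, so $y_i\le y_j<x_j\le t$. If $i>j$, then the least $q\in N$ above $j$
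lies in $Q$, so $t\le x_q<y_q\le y_i$. Thus
\begin{equation}\label{eq:sides}
x_i\le t,\ \ y_i<t\quad\text{if }i\le j,\qquad\qquad
t\le x_i,\ \ t<y_i\quad\text{if }i>j.
\end{equation}
In particular $V:=\sum_{i\in N}v_i$ is a continuous map from $I_j(\xx)$ to
$(-\infty,\infty]$. Let it attain its minimum $\delta_j$ at $t_j$. For
$t\in I_j(\xx)$, either $f(\xx,t)=-\infty$ or $f(\yy,t)=f(\xx,t)+V(t)$. Hence
\eqref{eq:comp} holds for $j$ with every real $\delta\le\delta_j$. It remains to
find $j\in T$ with $\delta_j\ge0$, or with $\delta_j>0$ in the strict case. For
this we may assume that all $\delta_j$ are finite.

\medskip\noindent\emph{The compatible case.}
The numbers $v_{ij}:=v_i(t_j)$ are now finite, and $|v_{ij}|=\Delta_i(A_i,t_j)$.
Condition (ii) of Lemma~\ref{lem:matrix} follows from \eqref{eq:sides} and
monotonicity. For indices as in (iii) we have
\[
t_j\le x_i<y_i\le y_k<x_k\le t_l,
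\]
so (iii) is an instance of \eqref{C}. The lemma gives $j\in T$ with
$\delta_j=\sum_iv_{ij}\ge0$.

\medskip\noindent\emph{The strictly compatible case.}
Suppose that $\delta_j\le0$ for all $j\in T$. All inequalities in (ii) are now
strict. If the same is true of (iii), subtract a small $\ve>0$ from every
$v_{ij}$. The hypotheses of Lemma~\ref{lem:matrix} persist and all the sums
become negative, which is impossible.

So equality holds somewhere in (iii), necessarily for indices $j,l$ with $t_j=0$
and $t_l=1$. By \eqref{eq:sides}, $N$ has no element $\le j$ and no element $>l$.
This forces $j=i_0-1$, $i_0\in Q$, $l=k_0\in P$, so the pair $j,l$ is unique.
Moreover $x_r=0$ for $r<i_0$ and $x_r=1$ for $r>k_0$, and by \eqref{eq:ends} the
corresponding kernels are not singular. Hence (iii) is strict for
$(i,k)=(i_0,k_0)$, and there is $\lambda$ with
\[
\frac{|v_{i_0l}|}{|v_{k_0l}|}<\lambda<\frac{|v_{i_0j}|}{|v_{k_0j}|}.
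\]
By (ii), this means that $v_{i_0h}+\lambda v_{k_0h}>0$ for $h=j$ and for $h=l$.

Subtract a small $\ve>0$ from all $v_{ih}$ with $h\in T\setminus\{j,l\}$. Only
strict inequalities in (ii) and (iii) are affected, so the hypotheses persist,
and the sums for these $h$ become negative. Then, for all $h\in T$, multiply
$v_{i_0h}$ by $1-\eta$ and $v_{k_0h}$ by $1-\lambda\eta$. If $\eta>0$ is small,
the hypotheses still hold, the negative sums stay negative, and the sums for
$h=j,l$ become negative too. This again contradicts Lemma~\ref{lem:matrix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Proposition~\ref{prop:comp} shows that (a) implies (b). Adding $J$ in
\eqref{eq:comp} and taking suprema, we get
\begin{equation}\label{eq:mcomp}
m_j(\xx)+\delta\le m_j(\yy).
\end{equation}
In particular (b) implies (c). It also implies $\mul(\xx)\le\mol(\yy)$ for all
$\xx,\yy\in\oS$, that is, $m(\oS)\le M(\oS)$. The reverse inequality and the
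existence statements were proved in Section~\ref{sec:equi}. Finally, an
equioscillation point $\ee$ satisfies
$M(\oS)\le\mol(\ee)=\mul(\ee)\le m(\oS)=M(\oS)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}, sufficiency]
For different $\xx,\yy\in Y$ we have \eqref{eq:mcomp} with $\delta>0$. Exchanging
$\xx$ and $\yy$ gives the opposite inequality for another index, so intertwining
holds.

Let $J^*$ be the least upper semicontinuous majorant of $J$, which is again a
field, and mark the corresponding quantities with a star. Then $m_j\le m_j^*$.
Also $\mol^*=\mol$, because $e^{F^*(\xx,\cdot)}$ is the least upper
semicontinuous majorant of $e^{F(\xx,\cdot)}$ (cf.\ \cite[Lemma 6.1]{FNR}). Let
$\ww$ be an equioscillation point for $J^*$. By the part of
Theorem~\ref{thm:main} already proved, $m_j^*(\ww)=M^*(\oS)=M(\oS)$ for all $j$,
so $\mol(\ww)=M(\oS)$. If $\xx\ne\ww$, then \eqref{eq:mcomp} for $J^*$, applied
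in both directions, gives $i,j$ with
\[
\mul(\xx)\le m_i^*(\xx)<M(\oS)<m_j^*(\xx)\le\mol(\xx).
\]
This is \eqref{eq:sandwich}.
\end{proof}

\section{Necessity of compatibility}\label{sec:nec}

All fields constructed in this section are finite on a finite set only. Whenever
we appeal to symmetry, we mean the reflection $t\mapsto1-t$, which replaces
$K_i(u)$ by $K_{n+1-i}(-u)$.

\begin{lem}\label{lem:field}
Let $\xx,\yy\in S$, and suppose that no index $j$ has the properties in
Theorem~\ref{thm:main}{\rm(b)}. Then there is a field with
$m_j(\xx)>m_j(\yy)>-\infty$ for all $j$.
\end{lem}

\begin{proof}
For each $j$, the points $t\in I_j(\xx)$ with $t\notin I_j(\yy)$ or
$f(\yy,t)<f(\xx,t)$ form a non-empty, relatively open set. Choose $t_j$ in this
set so that $x_j<t_j<x_{j+1}$ and $t_j$ is not a node of $\yy$. Then $f(\xx,t_j)$
and $f(\yy,t_j)$ are finite.

Define $\varphi(j)$ by $t_j\in I_{\varphi(j)}(\yy)$. This is a non-decreasing map
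of $\{0,\dots,n\}$ into itself, so every orbit is monotone and reaches a fixed
point. Let $h(j)\ge0$ be the number of steps this takes from $j$. Choose
$L>\max_j\bigl(f(\yy,t_j)-f(\xx,t_j)\bigr)$ and put
$J(t_j):=-Lh(j)-f(\xx,t_j)$. Then
\[
F(\xx,t_j)=-Lh(j),\qquad F(\yy,t_j)<-Lh(\varphi(j)).
\]
Indeed, if $\varphi(j)=j$, the inequality follows from the choice of $t_j$.
Otherwise $h(\varphi(j))=h(j)-1$, and it follows from the choice of $L$.

Finally, pick $u_j\in(y_j,y_{j+1})\setminus\{t_0,\dots,t_n\}$ and a finite value
$J(u_j)$ with $F(\yy,u_j)<-Lh(j)$, and let $J:=-\infty$ at all other points. Then
$J$ is a field and $-\infty<m_j(\yy)<-Lh(j)\le m_j(\xx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(c)} implies {\rm(a)}]
By Lemma~\ref{lem:field}, the assertion of (b) holds for all $\xx,\yy\in S$.

Fix $i$ and $0<u<u'<1$. Choose $s\in(u',1)$ and put $a:=s-u'$, $b:=s-u$. Take
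$\xx\in S$ with $x_i=b$, with $x_l<a$ for $l<i$, and with $x_n<s$. Put $y_i:=a$
and $y_l:=x_l-\ve$ for $l\ne i$, where $\ve>0$ is small. All nodes move to the
left, so $I_j(\xx)\subseteq I_j(\yy)$ holds only for $j=n$. Hence
$f(\xx,s)\le f(\yy,s)$, and letting $\ve\to0$ we get $K_i(u)\le K_i(u')$. By
symmetry and continuity, all kernels are monotone.

Suppose that \eqref{C} fails, and take $i<k$ and $t,a,b,c,d,s$ from
Lemma~\ref{lem:two}. Choose $\xx\in S$ with $x_i=a$, $x_k=d$, and
\[
x_l\in(t,a)\ \ (l<i),\qquad x_l\in(b,c)\ \ (i<l<k),\qquad x_l\in(d,s)\ \ (l>k).
\]
Put $y_i:=b$, $y_k:=c$, $y_l:=x_l+\ve$ for the remaining $l<k$, and
$y_l:=x_l-\ve$ for $l>k$. Now $I_j(\xx)\subseteq I_j(\yy)$ holds only for $j=0$
and $j=n$. But $t\in I_0(\xx)$ and $s\in I_n(\xx)$, and for small $\ve$ the
function $f(\yy,\cdot)-f(\xx,\cdot)$ is negative at both points, as $V_{A,B}$ is.
This is a contradiction.
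\end{proof}

The two remaining converses rest on a simpler choice of field.

\begin{lem}\label{lem:simple}
Let $\xx\ne\yy$ be node systems, and suppose that there are points
$t_j\in I_j(\xx)\cap I_j(\yy)$ with $-\infty<f(\yy,t_j)\le f(\xx,t_j)$ for
$j=0,\dots,n$. Then intertwining fails for some field. If
$f(\yy,t_j)<f(\xx,t_j)$ for all $j$, then $M(\oS)<m(\oS)$ for some field.
\end{lem}

\begin{proof}
Put $J(t_j):=-f(\xx,t_j)$. At $n+1$ further points of $(0,1)$ give $J$ finite
values so small that $F(\yy,\cdot)<0$ there, and let $J:=-\infty$ elsewhere. Then
$-\infty<m_j(\yy)\le0\le m_j(\xx)$ for all $j$. In the strict case
$\mol(\yy)<0\le\mul(\xx)$.
\end{proof}

To \emph{fill} an open interval with the indices $p,\dots,q$ will mean to choose
points $t_p<x_{p+1}<t_{p+1}<\dots<x_q<t_q$ in it and to put $y_l:=x_l$ for
$p<l\le q$. We apply Lemma~\ref{lem:simple} to two kinds of configurations.
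\begin{enumerate}[(I)]
\item Given $i$ and $0<a<b<1$, put $x_i:=b$, $y_i:=a$. Fill a subinterval of
$(0,a)$ with $0,\dots,i-1$ and a subinterval of $(b,1)$ with $i,\dots,n$. Then
$f(\yy,t_j)-f(\xx,t_j)=v(t_j)$, where $v(u):=K_i(u-a)-K_i(u-b)$.
\item Given $i<k$ and $0<a<b<c<d<1$, put $x_i:=a$, $y_i:=b$, $x_k:=d$, $y_k:=c$.
Fill subintervals of $(0,a)$, $(b,c)$ and $(d,1)$ with $0,\dots,i-1$, with
$i,\dots,k-1$ and with $k,\dots,n$, respectively. Then
$f(\yy,t_j)-f(\xx,t_j)=V_{A,B}(t_j)$.
\end{enumerate}
In both cases $t_j\in I_j(\xx)\cap I_j(\yy)$, and $f(\xx,t_j)$, $f(\yy,t_j)$ are
finite.

\begin{proof}[Proof of Theorem~\ref{thm:main}, last assertion]
Suppose that some $K_i$ is not monotone. By symmetry we may assume that
$K_i(s-a)<K_i(s-b)$ for some $0<a<b<s<1$. Then $v(s)<0$, and by hypothesis
$v(a)=K_i(0)-K_i(a-b)<0$. Use (I) with short intervals near $a$ and near $s$.
Lemma~\ref{lem:simple} gives a field with $M(\oS)<m(\oS)$.

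Suppose that the kernels are monotone but not compatible. With the data from
Lemma~\ref{lem:two}, $V_{A,B}$ is negative at $t$ and $s$, and also
$V_{A,B}(b)\le K_i(0)-K_i(b-a)<0$. Use (II) with short intervals near $t$, $b$
and $s$, and apply Lemma~\ref{lem:simple} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}, necessity]
Let intertwining hold for every field. Then strict majorization never occurs, so
the system is compatible by Theorem~\ref{thm:main}.

Suppose that $K_i$ is not strictly monotone. By symmetry we may assume that it is
constant on an open subinterval of $(0,1)$. Choose $0<a<b<s<1$ so that $s-a$ and
$s-b$ lie in this subinterval. Then $v=0$ near $s$, and $v\le0$ on $(0,a)$ by
monotonicity. Configuration (I) and Lemma~\ref{lem:simple} give a contradiction.
So the kernels are strictly monotone.

Suppose now that equality holds in \eqref{C} for some $i<k$ and $t,A,B,s$. Both
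sides of \eqref{C} are additive in $A$ and in $B$, and the inequality holds for
all subintervals. Hence equality holds for all pairs of subintervals. So there is
$\rho>0$ such that for all intervals $A'\subseteq A$, $B'\subseteq B$,
\begin{equation}\label{eq:rho}
\Delta_i(A',t)=\rho\,\Delta_i(A',s),\qquad\Delta_k(B',t)=\rho\,\Delta_k(B',s).
\end{equation}
From now on let $A',B'$ lie in the middle thirds of $A,B$, and write
$V:=V_{A',B'}$. Recall that $V\le0$ between $A'$ and $B'$.

First let $s-t<1$. Choose a non-degenerate compact interval $H$, consisting of
numbers of modulus less than a third of the lengths of $A$ and $B$, such that
$t+H$ and $s+H$ lie in $(0,1)$. We have $\Delta_i(A',t+h)=\Delta_i(A'-h,t)$, and
likewise for the other three terms. So \eqref{eq:V} and \eqref{eq:rho} give
\[
V(t+h)=-\rho\,V(s+h)\qquad(h\in H).
\]
The integrals $\int_H\Delta_i(A',t+h)\,dh$ and $\int_H\Delta_k(B',t+h)\,dh$ are
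positive, depend continuously on $A'$ and $B'$, and tend to $0$ as these
intervals shrink. Choose $A',B'$ so that they are equal, that is,
$\int_HV(t+h)\,dh=0$. If $V$ did not vanish on $t+H$, there would be $h,h'\in H$
with $V(t+h)<0<V(t+h')$. Then $V(t+h)<0$ and $V(s+h')<0$, contrary to
Lemma~\ref{lem:two}. So $V=0$ on $t+H$ and on $s+H$. Use (II) for $A',B'$, with
the interiors of $t+H$ and $s+H$ as outer intervals. Lemma~\ref{lem:simple} gives
a contradiction.

Now let $(t,s)=(0,1)$, and suppose that no $K_l$ with $l<i$ or $l>k$ is singular.
Choose $A',B'$ with $\Delta_i(A',0)=\Delta_k(B',0)$. By \eqref{eq:rho},
$V(0)=V(1)=0$. Use (II) for $A',B'$, but instead of filling the two outer
intervals put $x_l=y_l=t_{l-1}=0$ for $1\le l<i$ and $t_{i-1}=0$, and put
$x_l=y_l=t_l=1$ for $k<l\le n$ and $t_k=1$. The values of $f$ at $0$ and $1$ are
finite, so Lemma~\ref{lem:simple} applies and gives a contradiction once more.

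Thus equality can hold only in the permitted case.
\end{proof}

\section{The case of concave kernels}\label{sec:concave}

\begin{prop}\label{prop:concave}
Concave, monotone kernels $K_1,\dots,K_n$ form a compatible system if and only if
\begin{equation}\label{D}\tag{D}
|K_i'(-u)|\,K_k'(v)\ \ge\ K_i'(v)\,|K_k'(-u)|
\end{equation}
for all $i<k$ and all $u,v>0$ with $u+v\le1$ for which the four derivatives
exist. If \eqref{D} holds and the kernels are strictly concave, then the system
is strictly compatible.
\end{prop}

\begin{proof}
In \eqref{C} take $t=0$, $A=[u-h,u]$, $B=[u,u+h]$ and $s=u+v$. Dividing by $h^2$
and letting $h\downarrow0$, we obtain \eqref{D}.

Conversely, fix $0\le t<s\le1$. For $\xi\in(t,s)$ outside a countable set we can
define $p_l(\xi):=|K_l'(t-\xi)|$ and $q_l(\xi):=K_l'(s-\xi)$. These functions are
non-negative. By concavity $p_l$ is non-increasing and $q_l$ is non-decreasing.
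So for $\xi<\eta$, using \eqref{D} in the middle step,
\[
p_i(\xi)q_k(\eta)\ge p_i(\xi)q_k(\xi)\ge q_i(\xi)p_k(\xi)\ge q_i(\xi)p_k(\eta).
\]
Integration over $(\xi,\eta)\in A\times B$ gives \eqref{C}. Strictly concave,
monotone kernels are strictly monotone, and for them $p_i>0$ and $q_k$ is
strictly increasing. Then the first inequality above is strict, and so is
\eqref{C}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
For $K_j=\nu_jK$ equality holds in \eqref{D}. By Proposition~\ref{prop:concave}
the system is strictly compatible, so Theorem~\ref{thm:strict} applies. The
existence of an equioscillation point is part of Theorem~\ref{thm:main}.
\end{proof}

For even kernels, the proportionality assumed in Theorem~\ref{thm:FNR} turns out
to be necessary. For instance, with $n=2$ and the kernels $\log|t|$ and $-1/|t|$,
in either order, there is a field with $M(\oS)<m(\oS)$.

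\begin{cor}\label{cor:even}
Let $K_1,\dots,K_n$ be even, concave, monotone and non-constant. Then
$M(\oS)=m(\oS)$ for every field if and only if $K_k=\nu_kK_1+c_k$ for all $k$,
with constants $\nu_k>0$ and $c_k\in\RR$.
\end{cor}

\begin{proof}
Each $K_k'$ is positive near $0$ on the right, so $K_k$ has a strict minimum at
$0$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:concave}, the equality
holds for every field if and only if \eqref{D} does. Kernels of the stated form
satisfy \eqref{D}. Conversely, for even kernels the exchange of $u$ and $v$
exchanges the two sides of \eqref{D}. Hence $K_1'(u)K_k'(v)=K_1'(v)K_k'(u)$ for
$u+v\le1$, wherever the derivatives exist. Taking $u$ and $v$ small, we see that
$K_k'/K_1'$ equals a constant $\nu_k>0$ near $0$. Taking $v\in(0,1)$ arbitrary
and $u$ small, we get $K_k'=\nu_kK_1'$ almost everywhere.
\end{proof}

In general, neither proportionality nor concavity is needed.

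\begin{exa}
Let $K_i(t):=\log|t|+\gamma_it$ with $|\gamma_i|\le1$. These kernels are strictly
concave and monotone. The left side of \eqref{D} minus the right side is
$(\gamma_k-\gamma_i)(1/u+1/v)$. So if $\gamma_1\le\dots\le\gamma_n$, then
intertwining and $M(\oS)=m(\oS)$ hold for every field. Otherwise
$M(\oS)<m(\oS)$ for some field.
\end{exa}

\begin{exa}
The kernel $K(t):=|e^t-1|^{1/2}$ is strictly monotone, and it is strictly convex
on $(\log2,1)$. We have $K(t-\xi)=e^{t/2}|e^{-t}-e^{-\xi}|^{1/2}$. For
$K_j=\nu_jK$ the factor $e^{(t+s)/2}$ cancels from \eqref{C}. The increasing
substitution $\xi\mapsto1-e^{-\xi}$ then turns \eqref{C} into the same inequality
for the strictly concave kernel $|t|^{1/2}$. So this system is strictly
compatible.
\end{exa}

\section{Injectivity of the difference function}\label{sec:diff}

Define $\Phi:Y\to\RR^n$ by $\Phi_i:=m_i-m_{i-1}$. According to
\cite[Theorem 2.1]{Homeo}, $\Phi$ is a homeomorphism onto $\RR^n$ if the kernels
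are concave and singular and, for some $c>0$,
\begin{equation}\label{PM}
K_i'(t)-K_i'(t-1)\ge c\qquad\text{for almost all }t\in(0,1)\text{ and all }i.
\end{equation}
For nonsingular kernels, even the injectivity of $\Phi$ is left open in
\cite[Section 7]{FNR}. The following estimate settles it. It is a global,
derivative-free counterpart of the bounds for the Jacobian of $\Phi$ in
\cite{Homeo}. Put
\[
g_i(u):=K_i(-u)-K_i(1-u)\qquad(u\in[0,1]).
\]
This function is strictly increasing if $K_i$ is strictly monotone, and
\eqref{PM} says that $g_i'\ge c$ almost everywhere.

\begin{thm}\label{thm:diff}
Let $K_1,\dots,K_n$ be concave kernels that are finite at $\pm1$, and suppose
that every $g_i$ is strictly increasing. Then for every field and all
$\xx,\yy\in Y$,
\begin{equation}\label{eq:l1}
\sum_{i=1}^n|\Phi_i(\xx)-\Phi_i(\yy)|\ \ge\ \sum_{i=1}^n|g_i(x_i)-g_i(y_i)|.
\end{equation}
Consequently $\Phi$ is injective with continuous inverse, and there is at most
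one equioscillation point. Under \eqref{PM} the inverse is Lipschitz with
constant $1/c$ in the $\ell^1$ norm. If $\Phi$ is continuous, for example if $J$
is continuous in the extended sense, then $\Phi$ is a homeomorphism of $Y$ onto
$\Phi(Y)$.
\end{thm}

\begin{proof}
Let $P$, $Q$, $v_i$ and $V=\sum_{i\in P\cup Q}v_i$ be as in the proof of
Proposition~\ref{prop:comp}. If $K_l$ is singular, then $\xx\in Y$ forces
$x_{l-1}<x_l<x_{l+1}$, and the same holds for $\yy$. In particular $g_i(x_i)$,
$g_i(y_i)$, $v_i(0)$ and $v_i(1)$ are finite. We claim that
\begin{equation}\label{eq:P}
\sum_{i\in P}\bigl(\Phi_i(\yy)-\Phi_i(\xx)\bigr)\ \ge\
\sum_{i\in P}\bigl(g_i(x_i)-g_i(y_i)\bigr).
\end{equation}
Adding this to the same inequality with $\xx$ and $\yy$ exchanged gives
\eqref{eq:l1}.

Split $P$ into maximal runs $\{p_r,\dots,q_r\}$ of consecutive integers,
$r=1,\dots,R$, listed in increasing order. Then
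$I_{q_r}(\xx)\subseteq I_{q_r}(\yy)$ and
$I_{p_r-1}(\yy)\subseteq I_{p_r-1}(\xx)$. Given $\ve>0$, choose
$t_r\in I_{q_r}(\xx)$ and $s_r\in I_{p_r-1}(\yy)$ with
\[
F(\xx,t_r)>m_{q_r}(\xx)-\ve,\qquad F(\yy,s_r)>m_{p_r-1}(\yy)-\ve.
\]

The value $f(\yy,t_r)$ is finite. Otherwise $t_r=y_l$ for some singular $K_l$.
Since $y_{q_r}<t_r\le x_{q_r+1}\le y_{q_r+1}$ and $y_l$ is a simple node, this
gives $l=q_r+1$ and $t_r=x_l$, although $F(\xx,t_r)>-\infty$. Symmetrically,
$f(\xx,s_r)$ is finite. So all $v_i$ are finite at the chosen points, and
\[
m_{q_r}(\yy)-m_{q_r}(\xx)\ge V(t_r)-\ve,\qquad
m_{p_r-1}(\xx)-m_{p_r-1}(\yy)\ge-V(s_r)-\ve.
\]
The sum on the left of \eqref{eq:P} telescopes along each run. Hence it is at
least
\[
\sum_{i\in P\cup Q}\Sigma_i-2R\ve,\qquad\text{where}\quad
\Sigma_i:=\sum_{r=1}^R\bigl(v_i(t_r)-v_i(s_r)\bigr).
\]
Put $t_0:=0$ and $s_{R+1}:=1$. As $q_r+1\notin P$, we have
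$t_r\le x_{q_r+1}\le y_{q_r+1}\le s_{r+1}$, and so
$t_0\le s_1<t_1\le\dots\le s_R<t_R\le s_{R+1}$.

Let $i\in Q$. By concavity $v_i$ is non-decreasing on $[0,x_i]$ and on $[y_i,1]$.
The points $s_r,t_r$ both lie in the first interval if $q_r<i$, and in the second
if $p_r>i$. Thus $\Sigma_i\ge0$.

Let $i\in P$, say in the $\varrho$th run, so that
$s_\varrho\le y_i<x_i\le t_\varrho$. Now $v_i$ is non-increasing on $[0,y_i]$ and
on $[x_i,1]$, and each pair $t_r,s_{r+1}$ lies in one of these intervals.
Therefore
\[
\Sigma_i=v_i(1)-v_i(0)+\sum_{r=0}^R\bigl(v_i(t_r)-v_i(s_{r+1})\bigr)
\ge v_i(1)-v_i(0)=g_i(x_i)-g_i(y_i).
\]
Letting $\ve\to0$ proves \eqref{eq:P}.

The assertions about the inverse follow from \eqref{eq:l1}, because $g_i$ is
continuous and strictly increasing. Equioscillation points are the zeros of
$\Phi$. If $J$ is continuous in the extended sense, then so is
$m_j(\xx)=\max_{\theta\in[0,1]}F\bigl(\xx,(1-\theta)x_j+\theta x_{j+1}\bigr)$.
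\end{proof}

Equality holds in \eqref{eq:l1} for $n=1$, $K_1(t)=|t|$ and $J\equiv0$.

\section{Concluding remarks and open problems}\label{sec:conclusion}

In the setting of Theorem~\ref{thm:FNR}, the index in
Theorem~\ref{thm:main}(b) can be written down, and it does not depend on $K$: any
$j\in\{0,\dots,n\}$ that maximizes $\sigma_j:=\sum_{i\le j}\nu_i(x_i-y_i)$ will
do. Maximality gives $y_j\le x_j$ and $x_{j+1}\le y_{j+1}$. For
$x_j<t<x_{j+1}$, let $c_i$ be the right derivative of $K$ at $t-y_i$. Then
$0\le c_1\le\dots\le c_j$ and $c_{j+1}\le\dots\le c_n\le0$. With
$\tau_i:=\sigma_j-\sigma_i\ge0$, concavity and summation by parts yield
\[
f(\yy,t)-f(\xx,t)\ge\sum_{i=1}^nc_i\nu_i(x_i-y_i)
=c_1\tau_0+\sum_{i=1}^{n-1}(c_{i+1}-c_i)\tau_i-c_n\tau_n\ge0,
\]
since only the coefficient of $\tau_j=0$ can be negative. Endpoints and
degenerate intervals follow by continuity, after replacing $x_i$ by
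$(1-\ve)x_i+\ve i/(n+1)$ and $y_i$ likewise, which does not change the maximizing
index. This computation is the classical proof of the weighted majorization
inequality of Fuchs \cite{Fuchs}, carried out on both sides of $t$.

\medskip
Theorem~\ref{thm:main} also explains the role of monotonicity, which is discussed
in \cite[Section 7]{FNR}. It was known that this condition cannot simply be
omitted \cite[Example 5.4]{Minimax}. We now see that a single non-monotone kernel
always produces strict majorization for some field. So no weaker condition, such
as \eqref{PM}, can replace it in a theorem about all fields, although \eqref{PM}
suffices for the injectivity of $\Phi$.

\medskip
The hypothesis $K_i(0)<K_i(u)$ in the last assertion of Theorem~\ref{thm:main}
cannot be dropped. Let $n=1$, $K_1(u):=0$ for $u\le0$ and $K_1(u):=u(1-u)$ for
$u\ge0$. This kernel is concave and not monotone. For every field and all
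$\xx,\yy$ we have $\mul(\xx)\le m_0(\xx)\le\sup J\le\mol(\yy)$, and so
$M(\oS)=m(\oS)$ by Proposition~\ref{prop:equi}. We have not classified the
kernels without a strict minimum at $0$ for which this equality alone holds for
all fields.

\medskip
Two further questions remain. For a system that is not compatible, one may ask
which fields still satisfy $M(\oS)=m(\oS)$. The results of \cite{TLMS} suggest
looking first at concave fields and a suitably chosen order of the kernels. For
nonsingular kernels, Theorem~\ref{thm:diff} shows that the differences of the
interval maxima determine the nodes, but it does not describe the set $\Phi(Y)$
of differences that occur.

\end{document}
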